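\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\kb}{\bar{k}}
\newcommand{\Ab}{\bar{A}}
\newcommand{\hh}{{\sf h}}
\newcommand{\nn}{{\sf n}}
\newcommand{\Nm}{{\sf N}}
\newcommand{\End}{{\rm End}}

\newtheorem{theo}{Theorem}
\numberwithin{theo}{section}
\newtheorem{lemm}{Lemma}
\numberwithin{lemm}{section}
\newtheorem{prop}{Proposition}
\numberwithin{prop}{section}
\newtheorem{coro}{Corollary}
\numberwithin{coro}{section}
\newtheorem*{maintheo}{Main Theorem}
\newtheorem*{appprop}{Proposition A}

\theoremstyle{remark}
\newtheorem{note}{Note}
\numberwithin{note}{section}
\newtheorem{case}{Case}
\newtheorem{exam}{Example}

\title[Norms of Drinfeld Singular Moduli]{Class Invariants at Infinity and Norms of Differences of Drinfeld Singular Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G09, 11G15; Secondary 11G50, 11R58}
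\keywords{Drinfeld module, singular modulus, unit, class invariant, function field arithmetic}

\begin{document}

\begin{abstract}
We prove that no singular modulus of a rank 2 Drinfeld $\F_q[T]$-module is a unit, and that no difference of two singular moduli is a unit. There is no restriction on $q$ or on the endomorphism rings. Both statements follow from a lower bound for the norm in terms of the height, whose constant $1-1/q$ is optimal for every $q$.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{AABP}, Angl\`es, Armana, Bosser and Pazuki proved that for each prime power $q$, at most finitely many Drinfeld singular moduli are units. Here $A=\F_q[T]$, $k=\F_q(T)$, and a {\it singular modulus} is the invariant $j=g^{q+1}/\Delta$ of a rank 2 Drinfeld $A$-module
\[ \phi_T=T+g\tau+\Delta\tau^2 \]
having complex multiplication. Such a $j$ is integral over $A$, so it is a unit exactly when its norm to $k$ lies in $\F_q^\times$. The result of \cite{AABP} is effective: the discriminant $D$ of a unit must satisfy
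\[ \log_q\log_q |D|^{1/2}\leq 2400(q+1)/\ln 2 .\]
Finiteness was obtained independently by Ran \cite{Ran} for odd $q>5$. Baker, Pazuki and P\'erez-Pi\~na \cite{BPP} then extended it to $S_0$-units, where $S_0$ is the set of primes of even degree. Two questions are left open in \cite{AABP}, and are recorded again in \cite{BPP}: whether any such unit exists, and whether the finiteness is uniform in $q$.

For elliptic curves the problem is due to Masser. Finiteness was proved by Habegger \cite{Hab} and nonexistence by Bilu, Habegger and K\"uhne \cite{BHK}. Li \cite{Li}, using formulas of Gross--Zagier type, showed further that a difference of singular moduli is never a unit. Our aim is to answer both of the above questions and to prove the analog of Li's theorem, in a sharp quantitative form. Characteristic 2, non-maximal orders and inseparable complex multiplication are all allowed.

To state the result, let $\hh(j_1,j_2)$ be the logarithmic Weil height of the point $(1:j_1:j_2)$, normalized so that $T$ has height 1.

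\begin{maintheo}
Let $j_1\neq j_2$ be singular moduli and let $L=k(j_1,j_2)$. Then
\[ \Big(1-\frac1q\Big)\,\hh(j_1,j_2)\;\leq\;\frac{\deg \Nm_{L/k}(j_1-j_2)}{[L:k]}\;\leq\;\hh(j_1,j_2) \]
and
\[ \deg \Nm_{L/k}(j_1-j_2)\geq\lfloor q^2/2\rfloor .\]
For every $q$, each of these three inequalities is an equality for some pair $j_1,j_2$. In particular, $j_1-j_2$ is not a unit, and no singular modulus is a unit.
\end{maintheo}

The difficulty is that conjugates of $j_1-j_2$ may be very small at $\infty$. In \cite{AABP}, following \cite{BHK}, the small conjugates are controlled by estimates which only take effect for large discriminants. Dorman's factorization formula \cite{Dor} writes the norm, in the cases it covers, as a product of primes with non-negative exponents, but it is not apparent from the formula that some exponent is positive. We use neither approach. Normalize $\Delta=1$ and suppose, for instance, that $\infty$ is inert in both CM fields. The top coefficients of an endomorphism then single out one root $b$ of the equation $b^{q^2}-b=g$, so that
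\[ g_1-g_2=\prod_{c\in\F_{q^2}}(b_1-b_2-c). \]
We show by a descent along $T$-isogenies that, at every infinite place, only the factor with $c=0$ can be small. The other $q^2-1$ factors therefore contribute their whole height to the norm. This last step is in the spirit of Runge's method. The equation for $b$ comes from Drinfeld's level structures at infinity \cite{Dri}, and the use of leading coefficients goes back to Hayes; see Note \ref{meaning}.

The invariant $b$ is defined in \S\ref{invsection} and the descent is set up in \S\ref{descentsection}. The inequalities are proved in \S\S\ref{inertsection}--\ref{generalsection}, as Theorems \ref{inerttheo}, \ref{ramtheo} and \ref{generaltheo}. In \S\ref{conseq} we deduce that modular polynomials take no unit values at singular moduli, and that the finite set of $S_0$-units of \cite{BPP} is empty. The cases of equality are given in the Appendix.

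\section{Class Invariants at Infinity}\label{invsection}

In this section we attach to a Drinfeld module with complex multiplication two invariants, $b$ and $\eta$, which are read off from the highest order terms of an endomorphism.

Let $\kb$ be an algebraic closure of $k$, let $\Ab$ be the integral closure of $A$ in $\kb$, and put $G={\rm Aut}(\kb/k)$. We fix an extension to $\kb$ of the absolute value at $\infty$, with $|T|=q$, and write $\deg x=\log_q|x|$. The group of $(q+1)$th roots of unity is $\mu_{q+1}\subset\F_{q^2}^\times$. The twisted polynomial ring $\kb\{\tau\}$ has the rule $\tau x=x^q\tau$, and $\End(\phi)$ is the centralizer of $\phi_T$. Complex multiplication means that $\End(\phi)\neq\phi(A)$.

The proof of the Main Theorem requires only the following standard fact; see \S4 of \cite{Gek}, \S7.5 of \cite{Pap} or Lemma 2.1 of \cite{AABP}. {\it If $\phi$ has complex multiplication, then $j(\phi)\in\Ab$, and $\End(\phi)$ is an $A$-order in a quadratic extension $K/k$ in which $\infty$ does not split.}

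Every rank 2 module over $\kb$ is isomorphic to one of the form
\[ \phi^g_T=T+g\tau+\tau^2,\qquad j(\phi^g)=g^{q+1}. \]
We call $g$ {\bf {\em singular}} if $\phi^g$ has complex multiplication. In this case $g\in\Ab$. Comparing top coefficients in $u\phi^g_T=\phi^g_Tu$ shows that the leading coefficient of a nonzero endomorphism $u$ belongs to $\F_{q^2}^\times$.

Write $\phi=\phi^g$. Following Anderson \cite{And}, we make $M=\kb\{\tau\}$ a module over the polynomial ring $\kb[t]$, with $\kb$ acting on the left and $t$ acting as right multiplication by $\phi_T$. Since $\phi_T^i$ and $\tau\phi_T^i$ are monic of degrees $2i$ and $2i+1$, the elements $1,\tau$ form a basis of $M$. For $f\in\kb[t]$, let $f_i$ be the coefficient of $t^i$ (with $f_{-1}=0$), and let $f^{(r)}=\sum f_i^{q^r}t^i$. An endomorphism $u$ can be written uniquely as
\[ u=\alpha\cdot1+\beta\cdot\tau,\qquad\alpha,\beta\in\kb[t], \]
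and we call $(\alpha,\beta)$ its {\bf {\em coordinates}}.

\begin{lemm}\label{identities}
Right multiplication by $u\in\End(\phi)$ is a $\kb[t]$-linear map of $M$. Its trace $s$ and determinant $\nu$ belong to $\F_q[t]$, and
\begin{align}
\alpha^{(1)}+\alpha-s&=g\beta^{(1)},\label{trace}\\
\alpha^2-s\alpha+\nu&=(T-t)\beta\beta^{(1)},\label{det}\\
(t-T^q)\beta^{(2)}-(t-T)\beta&=g(\alpha-\alpha^{(1)}).\label{third}
\end{align}
\end{lemm}

\begin{proof}
Linearity holds because $u$ commutes with $\phi_T$. In $M$ we have $\tau^2=(t-T)\cdot1-g\cdot\tau$, and $\tau(f\cdot w)=f^{(1)}\cdot\tau w$ for $w\in M$. Hence the column ${\bf e}$ with entries $1,\tau$ satisfies $\tau{\bf e}=P{\bf e}$ and ${\bf e}u=U{\bf e}$, where
\[ P=\begin{pmatrix}0&1\\ t-T&-g\end{pmatrix},\qquad
U=\begin{pmatrix}\alpha&\beta\\ (t-T)\beta^{(1)}&\alpha^{(1)}-g\beta^{(1)}\end{pmatrix}. \]
From $\tau({\bf e}u)=(\tau{\bf e})u$ we get $U^{(1)}P=PU$. As $\det P\neq0$, it follows that $s^{(1)}=s$ and $\nu^{(1)}=\nu$, so $s,\nu\in\F_q[t]$. The trace of $U$ gives (\ref{trace}). Writing the lower right entry of $U$ as $s-\alpha$, the determinant gives (\ref{det}), and the lower right entry of $U^{(1)}P=PU$ gives (\ref{third}).
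\end{proof}

A nonzero endomorphism will be called {\bf {\em reduced}} if its leading term is not of the form $c\tau^{2m}$ with $c\in\F_q$. No element of $\phi(A)$ is reduced. Any endomorphism outside $\phi(A)$ becomes reduced after subtracting suitable terms $c\phi_T^m$. So let $g$ be singular and let $u$ be reduced, with leading coefficient $\epsilon$. There are two possibilities.

\vspace{2mm}

\noindent{\bf 1.} $\deg_\tau u=2m$. Then $\alpha$ has leading term $\epsilon t^m$ with $\epsilon\notin\F_q$, and $\deg_t\beta\leq m-1$. We say that $g$ is of {\bf {\em inert type}}, and put
\[ b(g)=\frac{\beta_{m-1}}{\epsilon-\epsilon^q}. \]

\noindent{\bf 2.} $\deg_\tau u=2m+1$. Then $\beta$ has leading term $\epsilon t^m$, and $\deg_t\alpha\leq m$. We say that $g$ is of {\bf {\em ramified type}}, and put
\[ \eta(g)=\epsilon^{1-q}\in\mu_{q+1}\qquad\text{and, if $q$ is odd,}\qquad b(g)=\frac{\alpha_m-s_m/2}{\epsilon}. \]

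\vspace{2mm}

In both cases $\deg_ts\leq m$, by (\ref{trace}). In the second case with $q$ odd, we may therefore replace $u$ by $u-\phi_{s(T)/2}$, which is again reduced, and so arrange that $s=0$. For ramified type and $q$ even, $b(g)$ is not defined.

\begin{prop}\label{invprop}
Let $g$ be singular.
\begin{enumerate}
\item The type of $g$ and the invariants $b=b(g)$, $\eta=\eta(g)$ do not depend on the choice of $u$.
\item In the inert type $g=b^{q^2}-b$. In the ramified type with $q$ odd, $g=b^q+\eta b$. In particular $b\in\Ab$.
\item For $\sigma\in G$, the element $\sigma g$ is singular of the same type, with invariants $\sigma b$, $\sigma\eta$.
\item For $\zeta\in\mu_{q+1}$, the element $\zeta g$ is singular of the same type. In the inert type $b(\zeta g)=\zeta b$, and in the ramified type $\eta(\zeta g)=\zeta^2\eta$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $0\neq a\in A$ the endomorphism $\phi_au$ is reduced. Passing from $u$ to $\phi_au$ multiplies $\alpha,\beta,s$ by $a(t)$, and this changes neither the type nor the invariants. Let $\tilde u$ be another reduced endomorphism. Since $\End(\phi)$ has rank 2, there is a nontrivial relation $\phi_{\tilde a}\tilde u=\phi_au+\phi_c$. Here $a\tilde a\neq0$, because no element of $\phi(A)$ is reduced. We may thus assume $\tilde u=u+\phi_c$. As $\tilde u$ is reduced, $\deg c\leq m$, and then $\deg_\tau\tilde u=\deg_\tau u$. The data of $\tilde u$ are $\alpha+c(t)$, $\beta$, $s+2c(t)$, and they yield the same invariants.

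(2) In the inert type, the coefficient of $t^m$ in (\ref{third}) is $\beta_{m-1}^{q^2}-\beta_{m-1}=g(\epsilon-\epsilon^q)$. In the ramified type, the coefficient of $t^m$ in (\ref{trace}) is
\begin{equation}\label{toptrace}
\alpha_m^q+\alpha_m-s_m=\epsilon^qg,
\end{equation}
whose left hand side is $(\epsilon b)^q+\epsilon b$ when $q$ is odd.

(3) Apply $\sigma$ to the coefficients of $u$.

(4) Choose $c\in\F_{q^2}^\times$ with $c^{q-1}=\zeta$. Then $c^{-1}\phi_T^gc=\phi_T^{\zeta g}$, and $c^{-1}uc$ is a reduced endomorphism of $\phi^{\zeta g}$ with coordinates $(\alpha,\zeta\beta)$. It remains to note that $\zeta^{1-q}=\zeta^2$.
\end{proof}

For example, $g=0$ is singular of inert type with $b(0)=0$, since every $\epsilon\in\F_{q^2}\setminus\F_q$ commutes with $T+\tau^2$.

\begin{note}\label{meaning}
The following comments are not needed for the proofs. The function $\frac12\deg_\tau$ extends $\deg$ from $A$ to $\End(\phi)$, so the type of $g$ is the behavior of $\infty$ in $K$. The leading coefficient $\epsilon$ is the sign of Hayes theory \cite{Hay}, and $b$ is the next term. The centralizer of $\phi_T$ in $\kb(\!(\tau^{-1})\!)$ underlies Drinfeld's coverings \cite{Dri} and the Sato--Tate law of Yu and Zywina \cite{Yu}, \cite{Zyw}. A series $1-v\tau^{-1}+\cdots$ conjugating $\phi^g_T$ to $\tau^2$ must satisfy $v^{q^2}-v=g$, so in the inert type $b$ is a distinguished lift of $g$ to one of these coverings. By Proposition \ref{invprop}, $y=b^{q+1}$ is then separable over $k(j)$ and fixed by ${\rm Aut}(\kb/k(j))$, and
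\[ j=y\,(y^{q-1}-1)^{q+1}. \]
Thus $k(y)=k(j)$, which is why we speak of class invariants.
\end{note}

\section{Descent along $T$-Isogenies}\label{descentsection}

In this section we locate the invariants of $g$ when $|g|$ is small, and we show how to reach this situation by isogenies. For nonzero $x,y\in\kb$ write $x\sim y$ if $|x-y|<|y|$. This is an equivalence relation compatible with products. Put
\[ R=|T|^{q/2}>1, \]
and define the {\bf {\em depth}} of $g$ to be the least integer $\ell\geq0$ such that $|g|\leq R^{q^\ell}$.

\begin{lemm}\label{baselemma}
Let $g$ be singular, with invariants $b$, $\eta$.
\begin{enumerate}
\item If $g$ is of inert type and $|g|\leq R$, then $|g|=|b|<1$.
\item If $g$ is of ramified type, then $|g|\geq R$. If moreover $|g|=R$, then $g^2\sim\eta T^q$ and, for $q$ odd, $|b^2-\eta^{-1}T|\leq1$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\|f\|=\max|f_i|$ be the Gauss norm on $\kb[t]$. It is multiplicative, $\|f^{(1)}\|=\|f\|^q$, and $\|s\|,\|\nu\|\leq1$. Let $u$ be reduced and suppose that $\|\beta\|\geq1$. The right hand side of (\ref{det}) has norm $|T|\,\|\beta\|^{q+1}>1$, so $\|\alpha\|>1$ and $\|\alpha\|^2=|T|\,\|\beta\|^{q+1}$. Now (\ref{trace}) gives $\|\alpha\|^q=|g|\,\|\beta\|^q$. Eliminating $\|\alpha\|$, we find that
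\begin{equation}\label{gauss}
\|\beta\|\geq1\quad\Longrightarrow\quad|g|=R\,\|\beta\|^{q(q-1)/2}.
\end{equation}

(1) By (\ref{gauss}), $\|\beta\|\leq1$. Hence $|b|\leq1$ and $|g|=|b^{q^2}-b|\leq1<R$. A second application of (\ref{gauss}) gives $\|\beta\|<1$. Therefore $|b|<1$, and $|g|=|b|$.

(2) Here $\|\beta\|\geq|\epsilon|=1$. By (\ref{gauss}), $|g|\geq R$, with equality only if $\|\beta\|=1$. In that event, the coefficient of $t^{2m}$ in (\ref{det}) gives
\begin{equation}\label{topdet}
|\alpha_m^2-s_m\alpha_m-\epsilon^{q+1}T|\leq1 .
\end{equation}
Thus $\alpha_m^2\sim\epsilon^{q+1}T$. By (\ref{toptrace}), $\epsilon^qg\sim\alpha_m^q$, and so $g^2\sim\epsilon^{q^2-q}T^q=\eta T^q$. For $q$ odd, take $u$ with $s=0$ and divide (\ref{topdet}) by $\epsilon^2$.
\end{proof}

For a root $x$ of
\[ F_g(X)=X^{q+1}+gX+T \]
we write $x^*=T/x$, so that $g=-x^q-x^*$, and we define
\[ g'=-x-(x^*)^q. \]

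\begin{lemm}\label{isoglemma}
Let $g$ be singular, with invariants $b$, $\eta$. Then $g'$ is singular of the same type. In the inert type,
\[ b(g')=b^q+x. \]
In the ramified type $\eta(g')=\eta^q$ and, for $q$ odd,
\[ b(g')=b^q+x^q-\eta x. \]
\end{lemm}

\begin{proof}
Put $\iota=\tau-x$ and $\iota^*=\tau-x^*$. Then $\iota^*\iota=\phi^g_T$ and $\iota\iota^*=\phi^{g'}_T$. If $u$ is a reduced endomorphism of $\phi^g$, then $u'=\iota u\iota^*$ commutes with $\phi_T^{g'}$. It has degree $\deg_\tau u+2$ and leading coefficient $\epsilon^q$, so it is reduced. This proves the assertions about the type and about $\eta$.

Let $M'$ be the module attached to $\phi^{g'}$. Right multiplication by $\iota$ and by $\iota^*$ gives $\kb[t]$-linear maps $M'\to M$ and $M\to M'$, whose composite in either order is $t$. In particular the trace of $u'$ is $s'=ts$. In $M$ we have
\[ \iota u=\big((t-T)\beta^{(1)}-x\alpha\big)\cdot1+(s-\alpha-x\beta)\cdot\tau, \]
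while in $M'$ we have $\iota^*=-x^*\cdot1+\tau$ and $\tau\iota^*=(t-T)\cdot1+x\cdot\tau$. The coordinates of $u'$ are therefore
\begin{align*}
\alpha'&=T\alpha+(t-T)\big(s-\alpha-x\beta-x^*\beta^{(1)}\big),\\
\beta'&=(t-T)\beta^{(1)}+x(s-2\alpha)-x^2\beta .
\end{align*}
In the inert type $s_m=\epsilon+\epsilon^q$, so $\beta'_m=\beta_{m-1}^q+x(\epsilon^q-\epsilon)$. Dividing by $\epsilon^q-\epsilon=(\epsilon-\epsilon^q)^q$ gives $b(g')=b^q+x$. In the ramified type with $q$ odd, take $s=0$. Then $s'=0$ and
\[ b(g')=\epsilon^{-q}\alpha'_{m+1}=-\eta b-\eta x-x^*. \]
Since $b^q+\eta b=g=-x^q-x^*$, this equals $b^q+x^q-\eta x$.
\end{proof}

Now suppose that $|g|>R$. Since $R>|T|^{q/(q+1)}$, the Newton polygon shows that $F_g$ has $q$ roots of absolute value $|g|^{1/q}$, counted with multiplicity, and one root of strictly smaller absolute value. If $x$ is one of the $q$ large roots, we call $g'$ a {\bf {\em descendant}} of $g$. In this case $|x^*|<|T|^{1/2}<|x|$, so that
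\begin{equation}\label{descent}
g\sim-x^q,\qquad|g'+x|=|x^*|^q<R .
\end{equation}
In particular $|g'|\leq\max(R,|g|^{1/q})$. Hence {\it a descendant has strictly smaller depth}. The next lemma allows two nearby elements to descend together.

\begin{lemm}\label{pairlemma}
Suppose that $|g_1|>R$ and $|g_1-g_2|<1$. Then $F_{g_1}$, $F_{g_2}$ have large roots $x_1$, $x_2$ with $|x_1-x_2|<1$, and the corresponding descendants satisfy $|g_1'-g_2'|<1$.
\end{lemm}

\begin{proof}
Note that $|g_2|=|g_1|$. Choose any large root $x_1$ of $F_{g_1}$, so that $F_{g_2}(x_1)=(g_2-g_1)x_1$. The small root of $F_{g_2}$ lies at distance $|x_1|$ from $x_1$. Hence the product of the distances from $x_1$ to the large roots of $F_{g_2}$ is $|g_1-g_2|<1$, and one of them, $x_2$, has $|x_1-x_2|<1$. Since $|x_1x_2|>|T|$, we also have
\[ |x_1^*-x_2^*|=\frac{|T|\,|x_1-x_2|}{|x_1x_2|}<1, \]
and the last assertion follows.
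\end{proof}

\begin{prop}\label{sizeprop}
Let $g$ be singular.
\begin{enumerate}
\item In the inert type, either $|g|<1$, or $\deg g=q^{i+1}/(q+1)$ for some $i\geq1$.
\item In the ramified type, $g^2\sim\eta(g)\,T^{q^i}$ for some $i\geq1$.
\end{enumerate}
In particular, $|g|\geq1$ implies $|g|\geq R$.
\end{prop}

\begin{proof}
We use induction on the depth, the case of depth 0 being Lemma \ref{baselemma}. Let $|g|>R$ and let $g'$ be a descendant. If $|g'|\geq R$, then (\ref{descent}) gives $g'\sim-x$ and $g\sim(g')^q$. The statement for $g$ follows from that for $g'$, with $i$ increased by one; in the ramified type we use $\eta(g')^q=\eta(g)^{q^2}=\eta(g)$. If $|g'|<R$, then by Lemma \ref{baselemma} the type is inert and $|g'|<1<|x|$. This forces $|x|=|x^*|^q$, that is, $\deg x=q/(q+1)$. Hence $\deg g=q^2/(q+1)$.
\end{proof}

\begin{note}
The absolute values in Proposition \ref{sizeprop} are known. They were found analytically by Brown \cite{Bro} for $q$ odd and by Hsia and Yu \cite{HY} for $q$ even. What we will need in addition is that the leading coefficient of $g^2$ is the $G$-equivariant quantity $\eta(g)$.
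\end{note}

\section{Norms of Differences I: The Inert Case}\label{inertsection}

In this section we prove the lower bound for two singular moduli of inert type. We start with two lemmas on heights, which will also serve in the next section.

Let $d\sigma$ be the Haar probability measure of the profinite group $G$. For $0\neq z\in\Ab$ and $z_1,\dots,z_r\in\Ab$ put
\[ \nn(z)=\int_G\deg\sigma z\;d\sigma,\qquad
\hh(z_1,\dots,z_r)=\int_G\max(0,\deg\sigma z_1,\dots,\deg\sigma z_r)\;d\sigma . \]
If the arguments lie in a finite extension $L/k$, separable or not, these integrals are averages over the $k$-embeddings of $L$ in $\kb$. Thus
\[ \nn(z)=\frac{\deg\Nm_{L/k}(z)}{[L:k]}\geq0, \]
with equality exactly when $z$ is a unit. Since the $z_i$ are integral, $\hh(z_1,\dots,z_r)$ is the Weil height of $(1:z_1:\dots:z_r)$.

For singular moduli $j_1\neq j_2$ we always choose $g_1,g_2$ with $j_i=g_i^{q+1}$. By Proposition \ref{invprop}, the type of $g_i$ depends only on $j_i$. We have
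\begin{equation}\label{factor}
\nn(j_1-j_2)=\sum_{\zeta\in\mu_{q+1}}\nn(g_1-\zeta g_2),\qquad\hh(j_1,j_2)=(q+1)\,\hh(g_1,g_2).
\end{equation}

\begin{lemm}\label{rungelemma}
Let $y\in\Ab$, let $\lambda\in\F_{q^2}^\times$, let $Q>1$ be a power of $q$, and suppose that $z=y^Q+\lambda y$ is nonzero. Assume that for every $\sigma\in G$, $|\sigma z|<1$ implies $|\sigma y|<1$. Then
\[ \nn(z)=\Big(1-\frac1Q\Big)\hh(z)+\nn(y)\geq\Big(1-\frac1Q\Big)\hh(z). \]
\end{lemm}

\begin{proof}
If $|\sigma y|>1$ then $|\sigma z|=|\sigma y|^Q$. If $|\sigma y|<1$ then $|\sigma z|=|\sigma y|$. If $|\sigma y|=1$ then $|\sigma z|\leq1$, and the hypothesis forces $|\sigma z|=1$. In all three cases
\[ \deg\sigma z=\Big(1-\frac1Q\Big)\max(0,\deg\sigma z)+\deg\sigma y, \]
and we integrate over $G$.
\end{proof}

\begin{lemm}\label{sumlemma}
For $g_1,g_2\in\Ab$ and $Z\subset\mu_{q+1}$,
\[ \sum_{\zeta\in Z}\hh(g_1-\zeta g_2)\geq(\#Z-1)\,\hh(g_1,g_2). \]
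\end{lemm}

\begin{proof}
The difference of two distinct elements of $\mu_{q+1}$ has absolute value 1. So for each $\sigma$, the equality $|\sigma(g_1-\zeta g_2)|=\max(|\sigma g_1|,|\sigma g_2|)$ can fail for at most one $\zeta$. Sum over the remaining $\zeta$ and integrate.
\end{proof}

If $|g_1-g_2|<1$, the equation $b^{q^2}-b=g$ shows only that $b(g_1)-b(g_2)$ is close to some element of $\F_{q^2}$. The essential point is that this element is always zero.

\begin{prop}\label{inertclose}
If $g_1,g_2$ are singular of inert type and $|g_1-g_2|<1$, then $|b(g_1)-b(g_2)|<1$.
\end{prop}

\begin{proof}
We use induction on the depth of $g_1$. If $|g_1|\leq R$, then $|g_2|\leq R$ as well, and Lemma \ref{baselemma} gives $|b(g_1)|,|b(g_2)|<1$. Otherwise choose $x_i$ and $g_i'$ as in Lemma \ref{pairlemma}. By Lemma \ref{isoglemma}, the $g_i'$ are singular of inert type and
\[ \big(b(g_1)-b(g_2)\big)^q=\big(b(g_1')-b(g_2')\big)-(x_1-x_2). \]
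Both terms on the right have absolute value $<1$, the first by the induction hypothesis.
\end{proof}

\begin{theo}\label{inerttheo}
If $j_1\neq j_2$ are singular moduli of inert type, then $\nn(j_1-j_2)\geq(1-1/q)\,\hh(j_1,j_2)$.
\end{theo}

\begin{proof}
Fix $\zeta\in\mu_{q+1}$ and put $z=g_1-\zeta g_2$, $y=b(g_1)-b(\zeta g_2)$. Then $z=y^{q^2}-y\neq0$. For $\sigma\in G$, Proposition \ref{invprop} shows that $\sigma g_1$ and $\sigma(\zeta g_2)$ are singular of inert type, and that $\sigma y$ is the difference of their invariants. By Proposition \ref{inertclose}, the hypothesis of Lemma \ref{rungelemma} holds with $Q=q^2$. Hence
\begin{equation}\label{inertfactor}
\nn(g_1-\zeta g_2)\geq(1-q^{-2})\,\hh(g_1-\zeta g_2).
\end{equation}
Summing over $\zeta$, and using (\ref{factor}) and Lemma \ref{sumlemma}, we obtain
\[ \nn(j_1-j_2)\geq(1-q^{-2})\,q\,\hh(g_1,g_2)=\frac{q-1}{q}\,\hh(j_1,j_2).\qedhere \]
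\end{proof}

\section{Norms of Differences II: The Ramified Case}\label{ramsection}

Here the invariant $\eta$ already rules out cancellation in all but at most two of the factors $g_1-\zeta g_2$. This is enough to show that $j_1-j_2$ is not a unit. The invariant $b$ is needed only for $q$ odd, in order to reach the optimal constant.

\begin{prop}\label{ramclose}
Let $g_1,g_2$ be singular of ramified type.
\begin{enumerate}
\item If $\eta(g_1)\neq\eta(g_2)$, then $|g_1-g_2|=\max(|g_1|,|g_2|)>1$.
\item If $q$ is odd and $|g_1-g_2|<1$, then $|b(g_1)-b(g_2)|<1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $|g_1|,|g_2|\geq R>1$. If the asserted equality fails, then $g_1\sim g_2$. By Proposition \ref{sizeprop}, $\eta(g_1)T^{q^{i_1}}\sim\eta(g_2)T^{q^{i_2}}$ for some $i_1,i_2$. This forces $i_1=i_2$ and $\eta(g_1)=\eta(g_2)$.

(2) By (1), $g_1$ and $g_2$ have the same invariant $\eta$. Write $b_i=b(g_i)$ and $y=b_1-b_2$. Since $y^q+\eta y=g_1-g_2$, we have $|y|\leq1$. We use induction on the depth of $g_1$. In depth 0, Lemma \ref{baselemma} gives $|b_i^2-\eta^{-1}T|\leq1$ for $i=1,2$. Hence $|y|\,|b_1+b_2|\leq1$ and $|b_1+b_2|=|2b_1-y|=|T|^{1/2}$, so that $|y|<1$. In positive depth, choose $x_i$ and $g_i'$ as in Lemma \ref{pairlemma}. By Lemma \ref{isoglemma},
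\[ y^q=\big(b(g_1')-b(g_2')\big)-(x_1-x_2)^q+\eta(x_1-x_2), \]
and the right hand side has absolute value $<1$ by induction.
\end{proof}

\begin{theo}\label{ramtheo}
If $j_1\neq j_2$ are singular moduli of ramified type, then $\nn(j_1-j_2)\geq(1-1/q)\,\hh(j_1,j_2)$.
\end{theo}

\begin{proof}
Write $H=\hh(g_1,g_2)$. By (\ref{factor}) we must show that $\nn(j_1-j_2)\geq(q-1/q)H$. Let
\[ Z=\{\zeta\in\mu_{q+1}\;:\;\;\zeta^2\eta(g_2)=\eta(g_1)\}. \]
If $\zeta\notin Z$, then by Proposition \ref{invprop}, $\sigma g_1$ and $\sigma(\zeta g_2)$ have different invariants $\eta$ for {\it every} $\sigma\in G$. Proposition \ref{ramclose} then gives
\begin{equation}\label{outside}
\nn(g_1-\zeta g_2)=H\qquad(\zeta\notin Z).
\end{equation}

\begin{case}
$\#Z\leq1$.
\end{case}

This always holds for $q$ even. Every term of the sum in (\ref{factor}) is non-negative, so (\ref{outside}) gives $\nn(j_1-j_2)\geq qH$.

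\begin{case}
$\#Z=2$.
\end{case}

Now $q$ is odd. For $\zeta\in Z$ we have $g_1-\zeta g_2=y^q+\eta(g_1)y$, where $y=b(g_1)-b(\zeta g_2)$. Proposition \ref{ramclose}, applied to $\sigma g_1$ and $\sigma(\zeta g_2)$, verifies the hypothesis of Lemma \ref{rungelemma} with $Q=q$. Together with Lemma \ref{sumlemma}, this gives
\[ \sum_{\zeta\in Z}\nn(g_1-\zeta g_2)\geq\Big(1-\frac1q\Big)\sum_{\zeta\in Z}\hh(g_1-\zeta g_2)\geq\Big(1-\frac1q\Big)H. \]
Adding the $q-1$ terms (\ref{outside}), we get $\nn(j_1-j_2)\geq(q-1/q)H$.
\end{proof}

\section{Norms of Differences III: General Case}\label{generalsection}

We now treat pairs of different type and complete the proof of the inequalities in the Main Theorem. We then sharpen the constant when one of the two singular moduli is zero.

\begin{theo}\label{generaltheo}
Let $j_1\neq j_2$ be singular moduli and let $L=k(j_1,j_2)$. Then
\[ (1-1/q)\,\hh(j_1,j_2)\leq\nn(j_1-j_2)\leq\hh(j_1,j_2) \]
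and $\deg\Nm_{L/k}(j_1-j_2)\geq\lfloor q^2/2\rfloor$.
\end{theo}

\begin{proof}
The upper bound is the ultrametric inequality. For the lower bound, by Theorems \ref{inerttheo} and \ref{ramtheo} we may assume that $j_1$ is of inert type and $j_2$ is of ramified type. Let $\sigma\in G$. By Proposition \ref{sizeprop}, $\deg\sigma g_2$ has the form $q^i/2$, while $\deg\sigma g_1$ is either negative or of the form $q^{i+1}/(q+1)$. Since
\[ \frac{q^i}{2}<\frac{q^{i+1}}{q+1}<\frac{q^{i+1}}{2} \]
for all $i$, we have $|\sigma j_1|\neq|\sigma j_2|$. As also $|\sigma j_2|>1$, it follows that $\nn(j_1-j_2)=\hh(j_1,j_2)$.

For the last assertion, let the types be arbitrary and suppose that $j_1\neq0$. Since $\nn(j_1)\geq0$, some embedding $\sigma$ of $L$ has $|\sigma j_1|\geq1$. By Proposition \ref{sizeprop}, $\deg\sigma j_1\geq q(q+1)/2$. There are at most $[L:k]$ embeddings, so
\begin{equation}\label{oneconj}
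\deg\Nm_{L/k}(j_1-j_2)\geq\Big(1-\frac1q\Big)[L:k]\,\hh(j_1,j_2)\geq\Big(1-\frac1q\Big)\max_{\sigma\in G}\deg\sigma j_1 .
\end{equation}
The left hand side is therefore an integer $\geq(q^2-1)/2$, and the least such integer is $\lfloor q^2/2\rfloor$.
\end{proof}

\begin{theo}\label{singletheo}
No singular modulus is a unit. More precisely, every nonzero singular modulus $j$ satisfies
\[ \nn(j)\geq(1-q^{-2})\,\hh(j)>0. \]
\end{theo}

\begin{proof}
Recall that $0$ is a singular modulus of inert type. Theorem \ref{generaltheo} with $j_2=0$ gives $\hh(j)\geq\nn(j)>0$. If $j$ is of inert type, the lower bound is (\ref{inertfactor}) with $g_2=0$. If $j$ is of ramified type, all of its conjugates have absolute value $>1$, so $\nn(j)=\hh(j)$.
\end{proof}

\section{Modular Polynomials, $S_0$-Units and Discriminants}\label{conseq}

We record three consequences. For a monic $a\in A$, let $\Phi_a(X,Y)\in A[X,Y]$ be the modular polynomial of level $a$ \cite{Bae}. It is monic in $X$, and the roots of $\Phi_a(X,j(\phi))$ are the invariants of the modules related to $\phi$ by a cyclic $a$-isogeny. The following is the counterpart of Li's theorem \cite{Li}.

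\begin{coro}
For all monic $a\in A$ and all singular moduli $j_1,j_2$, the element $\Phi_a(j_1,j_2)$ is not a unit of $\Ab$.
\end{coro}

\begin{proof}
Complex multiplication is preserved by isogenies. So $\Phi_a(j_1,j_2)$ is a nonempty product of differences of singular moduli. Each factor lies in $\Ab$, and none is a unit.
\end{proof}

Next we obtain the exact analog of a theorem of Campagna \cite{Cam}. Recall that $S_0$ is the set of primes of $A$ of even degree.

\begin{coro}
No singular modulus is an $S_0$-unit. That is, the norm of every nonzero singular modulus is divisible by a prime of odd degree.
\end{coro}

\begin{proof}
It is shown in \S2.2 of \cite{BPP} that a singular modulus which is an $S_0$-unit is a unit. Now apply Theorem \ref{singletheo}.
\end{proof}

Finally, the norm grows with the discriminant at an explicit rate.

\begin{coro}
Let $q$ be odd. Let $j_1\neq0$ have complex multiplication by $A[\sqrt D]$, let $j_2\neq j_1$ be any singular modulus, and put $L=k(j_1,j_2)$. Then
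\[ \deg\Nm_{L/k}(j_1-j_2)\geq(q-1)\,|D|^{1/2}. \]
\end{coro}

\begin{proof}
The singular moduli with a given endomorphism ring are conjugate over $k$; see \S4 of \cite{Gek} or \S2.2 of \cite{AABP}. So $j_1$ is conjugate to the invariant $j_D$ of the lattice $A[\sqrt D]$, and $\deg D>0$ because $j_1\neq0$. By Theorem 2.8.2 of \cite{Bro}, as restated in \S2.3 of \cite{AABP},
\[ \deg j_D=\begin{cases}q\,|D|^{1/2}&\text{if $\deg D$ is even,}\\[2pt]
\frac{q+1}{2}\,q^{1/2}\,|D|^{1/2}&\text{if $\deg D$ is odd.}\end{cases} \]
In both cases $\deg j_D\geq q|D|^{1/2}$, and we conclude by (\ref{oneconj}).
\end{proof}

\section*{Appendix: The Extremal Singular Moduli}

We show that the three inequalities of the Main Theorem, and the first inequality of Theorem \ref{singletheo}, are attained for every $q$. The singular moduli lying in $A$ which appear below are well known, see e.g.\ \cite{Sch}. We check all of the examples directly.

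\begin{appprop}
Let $c\in\F_q$ and let $y\neq0$ satisfy $y^2+Ty+c=0$. Then $j=y(y^{q-1}-1)^{q+1}$ is a singular modulus.
\end{appprop}

\begin{proof}
Choose $b$ with $b^{q+1}=y$ and put $g=b^{q^2}-b=b(y^{q-1}-1)$, so that $j=g^{q+1}$. Let $\epsilon\in\F_{q^2}\setminus\F_q$ and $d=\epsilon-\epsilon^q$. Consider
\[ u=\epsilon\phi^g_T+dy+db\tau\notin\phi^g(A). \]
Using $d^q=-d$, we find $u\phi_T^g-\phi_T^gu=d(C_1\tau+C_2\tau^2+C_3\tau^3)$, where
\begin{align*}
C_1&=g(T^q+y+y^q)+b(T^q-T)=\frac by\Big((y^2+Ty)^q-(y^2+Ty)\Big),\\
C_2&=g^{q+1}+bg^q+gb^q+y-y^{q^2}=(g+b)^{q+1}-y^{q^2},\\
C_3&=g+b-b^{q^2}.
\end{align*}
All three vanish, since $y^2+Ty\in\F_q$ and $g+b=b^{q^2}$.
\end{proof}

In the examples we also use that the set of singular moduli lying in $A$ is stable under $T\mapsto T+c$, $c\in\F_q$. Indeed, an automorphism $\rho$ of $\kb$ extending this substitution takes $\phi^g_T$ to $\phi_T^{\rho g}+c$, which has the same centralizer as $\phi_T^{\rho g}$.

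\begin{exam}
Take $c=0$ and $y=-T$ in Proposition A, and then substitute $T\mapsto T+1$. This gives singular moduli
\[ j_1=-\frac{(T^q-T)^{q+1}}{T^q},\qquad j_2=-\frac{(T^q-T)^{q+1}}{(T+1)^q} \]
of degree $q^2$. Their difference $-(T^q-T)^{q+1}/(T^2+T)^q$ has degree $q^2-q$. Hence $\nn(j_1-j_2)=(1-1/q)\hh(j_1,j_2)$. The upper bound of the Main Theorem is attained by the pair $j_1,0$.
\end{exam}

\begin{exam}
Take $c\neq0$ in Proposition A. Then $y$ is a quadratic unit whose conjugates have degrees $1$ and $-1$. The conjugates of $j$ have degrees $q^2$ and $-1$, so $\nn(j)=(1-q^{-2})\hh(j)$.
\end{exam}

\begin{exam}
Let $q$ be odd, and choose $x_1\sim x_2$ with $x_1^2=T$, $x_2^2=T+1$. Put $g_i=x_i^q+x_i$. Then $(\tau+x_i)^2$ differs from $\phi_T^{g_i}$ by an element of $\F_q$, so $g_i$ is singular. Since $q+1$ is even, $j_i=g_i^{q+1}\in A$. We have $\deg(g_1-g_2)=\deg(x_1-x_2)=-1/2$, and the other $q$ factors $g_1-\zeta g_2$ have degree $q/2$. Hence $\deg(j_1-j_2)=(q^2-1)/2=\lfloor q^2/2\rfloor$.
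\end{exam}

\begin{exam}
Let $q$ be even and let $x^2+x=T$. Then $(\tau+x)^2+(\tau+x)=\phi_T^{g_1}$, where
\[ g_1=x^q+x+1=1+T+T^2+T^4+\dots+T^{q/2}, \]
so $g_1$ is singular. Substituting $T\mapsto T+c$, with $c\in\F_q$ of trace 1 over $\F_2$, shows that $g_2=g_1+1$ is singular too. Then $j_1-j_2=g_1^q+g_1+1$ has degree $q^2/2=\lfloor q^2/2\rfloor$.
\end{exam}

\end{document}
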